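\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}

\begin{document}

\title[A Short Proof of Asymptotic Self-Similarity]
{A Short Proof of Asymptotic Self-Similarity for Partial
Integrodifferential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

\noindent
{\footnotesize Engler showed that rescaled solutions of a diffusion
equation with a positive definite memory kernel, whose primitive is
regularly varying, converge to the fundamental solution of a fractional
diffusion equation. For exponentially damped kernels he showed that the
limit is Gaussian and is attained in $L^2$. A simpler proof of both
statements is given. It rests on one formula, which exhibits each
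Fourier mode of the solution, multiplied by $e^{-ht}$, as the cosine
transform of a probability density. Boundedness of the modes is then
immediate, their convergence is Scheff\'e's lemma, and their exponential
decay comes from the inequality $4|\cos x|\le 3+\cos 2x$.}

\section{Introduction}
The Fourier modes of the heat equation evolve by the factor
$e^{-|\xi|^2t}$, and those of the wave equation by $\cos(|\xi|t)$. As
functions of $t\ge0$, both are cosine transforms of probability
distributions: a Cauchy distribution in the first case, a pair of point
masses in the second. The same structure is present for
\begin{equation}\label{ide}
u_t=a_0\Delta u+\int_0^t a(t-\tau)\Delta u(\cdot,\tau)\,d\tau,
\qquad u(\cdot,0)=u_0,
\end{equation}
in $\R^n$, whenever the measure $a_0\delta_0+a(t)\,dt$ is positive
definite. This note derives the large time behavior of \eqref{ide} from
that fact.

\medskip
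The results are due to H.~Engler \cite{engler}. Suppose that
$A(t)=a_0+\int_0^ta$ is regularly varying with index $\beta\in(-1,1]$.
His main theorem says that, on the length scale $\sqrt{tA(t)}$, the
solution approaches a multiple of the fundamental solution of the
fractional diffusion equation of order $1+\beta$. Convergence takes
place in $H^\sigma$ for $\sigma<-n/2$ (Theorem 4.2), and for
exponentially damped kernels in $L^2$ and higher Sobolev spaces
(Theorem 5.1). No other non-trivial limit is possible (Theorem 3.1).
All three statements are proved below, under the numbers they have in
the arXiv version of \cite{engler}. No result of that paper is used.

\medskip
The original proof needs three separate arguments for the Fourier modes.
Boundedness comes from an energy estimate and the time domain
characterization of positive definite kernels. Convergence comes from a
Neumann series. Exponential decay, by far the longest step, is proved
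separately for two classes of kernels and for low and high frequencies,
with the help of two auxiliary kernels and estimates for the argument of
a Laplace transform. Here all three are read off from the cosine formula
\eqref{cos}, which is just Fourier inversion. For Theorem 4.2, whose
original proof is not long, the gain is that this formula replaces both
the energy estimate and the Neumann series. The larger gain is in
Theorem 5.1, where decay follows from a single maximum argument, without
cases and with an explicit rate.

\medskip
The reduction to Fourier modes, the scaling, the form of the decay
estimate and the concluding dominated convergence arguments are taken
from \cite{engler}. I know of no later proof in the same generality;
finer results for the time-fractional heat equation are in \cite{cqw}.
General references for Volterra equations are \cite{gripenberg,pruss}.
Passing to the limit in a Fourier--Laplace transform is customary for
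random walks \cite{metzler}. Solutions of scalar memory equations are
familiar as correlation functions for the generalized Langevin equation
\cite{kubo,mckinley}; see also the spectral theory in \cite{darrow}.
The convergence argument for densities is Scheff\'e's \cite{scheffe}.
The renewal equation \eqref{renewal} is that of the strong collision
model of spin relaxation \cite{hayano}, and the trigonometric inequality
combined with it is the one Mertens used for the zeta function.

\medskip
Section 2 computes the effect of scaling on the Fourier--Laplace
transform, and section 3 reads off the possible limits. Sections 4 and 5
prove that they are attained; they do not depend on section 3. Section 6
deduces the application to viscoelasticity. The two lemmas on scalar
equations are proved in appendix A, which may be read first.

\medskip
The standing assumptions are those of \cite{engler}: $a_0\ge0$, the real
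kernel $a$ is integrable on $(0,1)$ and bounded on each
$[\epsilon,\infty)$, and $u_0\in L^1(\R^n)$. A hat denotes the Fourier
transform in $x$, with $U_0=\int u_0=\hat u_0(0)$. A tilde denotes the
Laplace transform in $t$, and $*$ is convolution on $[0,\infty)$. The
Sobolev norms are given by
$\|f\|_{H^\sigma}^2=\int(1+|\xi|^2)^\sigma|\hat f|^2\,d\xi$. A solution
of \eqref{ide} is a locally bounded measurable function of $t\ge0$ with
values in some $H^\sigma(\R^n)$ such that $u=u_0+\Delta(A*u)$.

\section{Scaling}
Let $A$ be eventually positive and regularly varying with index
$\beta\in(-1,1]$, that is, $A(Tt)/A(T)\to t^\beta$ as $T\to\infty$ for
each $t>0$. Let $k$ be any positive function with
\begin{equation}\label{k}
k(T)^2\sim\Gamma(1+\beta)\,TA(T)\qquad(T\to\infty).
\end{equation}
Since $k$ has positive index, it tends to infinity. For $\Re s>0$ put
\[
m(s)=a_0+\tilde a(s)=s\tilde A(s),\qquad
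m_T(s)=\frac{T}{k(T)^2}\,m(s/T).
\]
For a positive function $l$, let $u_{T,l}(x,t)=l(T)^nu(l(T)x,Tt)$, so
that $\hat u_{T,l}(\xi,t)=\hat u(\xi/l(T),Tt)$. If $u$ is a solution
that is bounded in $H^\sigma$, then $\hat u$ has the Laplace transform
$\hat u_0(\xi)/(s+|\xi|^2m(s))$, and hence
\begin{equation}\label{fl}
\int_0^\infty e^{-st}\hat u_{T,l}(\xi,t)\,dt=
\frac{\hat u_0(\xi/l(T))}{s+(k(T)/l(T))^2\,|\xi|^2\,m_T(s)}\,.
\end{equation}
Regular variation enters only through the following form of Karamata's
Abelian theorem.

\begin{lemma}\label{abel}
As $T\to\infty$, $m_T(s)/s\to s^{-1-\beta}$ uniformly for $\Re s\ge1$.
\end{lemma}

\begin{proof}
The two sides are the Laplace transforms of $B_T(t)=TA(Tt)/k(T)^2$ and
of its pointwise limit $B(t)=t^\beta/\Gamma(1+\beta)$. So it suffices to
show that $\int_0^\infty e^{-t}|B_T-B|\,dt\to0$. Fix
$0<\epsilon<1+\beta$. Potter's bound \cite[Theorem 1.5.6]{bingham}
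provides $t_0$ such that
\[
0<A(Tt)/A(T)\le2\max(t^{\beta-\epsilon},t^{\beta+\epsilon})
\qquad\text{if } T\ge t_0,\ Tt\ge t_0 .
\]
Dominated convergence therefore applies on $t\ge t_0/T$. On the
remaining interval,
$\int_0^{t_0/T}|B_T|=k(T)^{-2}\int_0^{t_0}|A|\to0$ and
$\int_0^{t_0/T}B\to0$.
\end{proof}

\section{Identifying the Limits}
With the Mittag-Leffler function
$E_\nu(x)=\sum_{j\ge0}x^j/\Gamma(1+\nu j)$, define $w=w_{1+\beta}$ by
\[
\hat w(\xi,t)=E_{1+\beta}(-|\xi|^2t^{1+\beta}).
\]
Thus $w_1$ is the heat kernel. Termwise integration gives, for large $s$,
\begin{equation}\label{ml}
\int_0^\infty e^{-st}\hat w(\xi,t)\,dt=\frac1{s+|\xi|^2s^{-\beta}}\,.
\end{equation}
Since $-1<\beta\le1$, Lemma \ref{cosine} applies to
$g(s)=|\xi|^2s^{-\beta}$. It shows that $|\hat w|\le1$ and that
\eqref{ml} holds for $\Re s>0$. In other words, $w$ solves the
fractional diffusion equation $w=\delta_0+\Delta(B*w)$.

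A limit is called \emph{trivial} if it is zero or supported in
$\{x=0\}$. The next theorem does not require positive definiteness.

\begin{theorem}
Let $A$ and $k$ be as in section 2 and let $u$ solve \eqref{ide}.
Suppose that $T_j\to\infty$ and $k_0(T_j)\to\infty$, and that
$u_{T_j,k_0}(\cdot,t)$ converges in $H^\sigma$, for a.e.\ $t>0$ and
boundedly in $j$ and $t$, to a non-trivial limit $u_\infty$. Then
\[
k(T_j)/k_0(T_j)\to c\in(0,\infty),\qquad
\hat u_\infty(\xi,t)=U_0\hat w(c\xi,t).
\]
So the limit is $U_0w$ once $k_0$ is normalized by the factor $c$.
Moreover, the whole family $u_{T,k}$ tends to $U_0w$, in the sense that
$\hat u_{T,k}\to U_0\hat w$ in $L^2_{loc}(\R^n\times[0,\infty))$.
\end{theorem}

The statement in \cite{engler} names no topology for the last assertion.
The proof there, like the one here, controls bounded sets of frequencies.

\begin{proof}
One may take $\sigma<-n/2$. Pass to a subsequence along which
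$k(T_j)/k_0(T_j)\to c\in[0,\infty]$. By \eqref{fl}, Lemma \ref{abel} and
bounded convergence, the Laplace transform of $\hat u_\infty$ at real
$s\ge1$ is $U_0/(s+c^2|\xi|^2s^{-\beta})$, to be read as $0$ if
$c=\infty$. If $U_0=0$ or $c=\infty$, then $u_\infty=0$. If $c=0$, then
$u_\infty=U_0\delta_0$. These cases are excluded, and \eqref{ml} gives
$\hat u_\infty(\xi,t)=U_0\hat w(c\xi,t)$. This determines $c$, so the
whole sequence of ratios converges.

Given $R$, choose $h\ge1$ with $R^2h^{-1-\beta}<1/2$. For $l=k$,
$|\xi|\le R$, $\Re s=h$ and large $T$, Lemma \ref{abel} shows that
\eqref{fl} is bounded by $2\|u_0\|_{L^1}/|s|$ and tends to $U_0$ times
\eqref{ml}. By dominated convergence and Plancherel's theorem,
$e^{-ht}(\hat u_{T,k}-U_0\hat w)\to0$ in
$L^2(\{|\xi|\le R\}\times(0,\infty))$.
\end{proof}

\section{Distributional Limits}
From now on the measure $a_0\delta_0+a(t)\,dt$ is positive definite,
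which means that
\begin{equation}\label{pd}
\Re m(s)\ge0\qquad(\Re s>0).
\end{equation}
In \cite{engler} this hypothesis is written in terms of boundary values
on the imaginary axis, and it is understood and used in the form
\eqref{pd}.

The function $m$ is bounded on each half plane $\Re s\ge h>0$. For
$\lambda\ge0$, Lemma \ref{cosine} with $g=\lambda m$ therefore yields a
continuous function $z(\lambda,\cdot)$ with $|z|\le1$ and Laplace
transform $1/(s+\lambda m(s))$.

\begin{proposition}
If $u_0\in H^\sigma$, then \eqref{ide} has exactly one solution in
$C([0,\infty),H^\sigma)$, namely
$\hat u(\xi,t)=z(|\xi|^2,t)\hat u_0(\xi)$.
\end{proposition}

\begin{proof}
Comparing Laplace transforms gives $z+\lambda A*z=1$, so $u$ is a
solution. It is continuous by dominated convergence. Uniqueness follows
from Gronwall's inequality, applied for almost every $\xi$.
\end{proof}

Since $L^1\subset H^\sigma$ for $\sigma<-n/2$, this covers all
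integrable data.

\begin{theorem}\label{main}
Suppose that

1. the kernel satisfies \eqref{pd},

2. $A$ is eventually positive and regularly varying with index
$\beta\in(-1,1]$.

\noindent
Let $k$ satisfy \eqref{k} and let $\sigma<-n/2$. Then, as $T\to\infty$,
\[
u_{T,k}(\cdot,t)\to U_0\,w_{1+\beta}(\cdot,t)\quad\text{in }H^\sigma(\R^n),
\]
uniformly for $t$ in any bounded interval $[0,d]$.
\end{theorem}

\begin{proof}
Fix $\xi$. Then $\hat u_{T,k}(\xi,t)=z_T(t)\,\hat u_0(\xi/k(T))$, where
$z_T(t)=z(|\xi|^2/k(T)^2,Tt)$ has the Laplace transform
$1/(s+|\xi|^2m_T(s))$. By Lemma \ref{cosine}, $e^{-t}z_T(t)$ and
$e^{-t}\hat w(\xi,t)$ are the cosine transforms of the probability
densities
\[
p_T(\omega)=\frac1\pi\Re\frac1{s+|\xi|^2m_T(s)},\qquad
p(\omega)=\frac1\pi\Re\frac1{s+|\xi|^2s^{-\beta}},\qquad s=1+i\omega .
\]
By Lemma \ref{abel}, $p_T\to p$ pointwise. The masses are equal and
$(p-p_T)^+\le p$, so
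\[
\sup_{t\ge0}e^{-t}|z_T(t)-\hat w(\xi,t)|\le\int|p-p_T|\,d\omega
=2\int(p-p_T)^+\,d\omega\to0 .
\]
Also $\hat u_0(\xi/k(T))\to U_0$. Hence, for every $\xi$,
\begin{equation}\label{modes}
\sup_{0\le t\le d}|\hat u_{T,k}(\xi,t)-U_0\hat w(\xi,t)|\to0 .
\end{equation}
The left side is at most $2\|u_0\|_{L^1}$ and $(1+|\xi|^2)^\sigma$ is
integrable, so dominated convergence completes the proof.
\end{proof}

\section{Limits in $L^2$}
For $\sigma\ge0$ the bound $|z|\le1$ no longer gives an integrable
majorant. A better bound is available when \eqref{pd} persists in a
larger half plane.

\begin{theorem}\label{gauss}
Suppose that

1. $u_0\in L^1(\R^n)\cap H^\sigma(\R^n)$ with $\sigma\ge0$,

2. $m\not\equiv0$, and for some $\alpha>0$ it has a bounded holomorphic
extension to $\Re s>-\alpha$ with $\Re m\ge0$.

\noindent
Then $A(t)$ has a limit $A_\infty\in(0,\infty)$. If $k(T)^2\sim TA(T)$,
then
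\[
u_{T,k}(\cdot,t)\to U_0\,w_1(\cdot,t)\quad\text{in }H^\sigma(\R^n),
\]
uniformly for $t$ in any interval $[c,d]\subset(0,\infty)$.
\end{theorem}

Assumption 2 covers both alternatives in \cite{engler}. There $\tilde a$
is extended to $\Re s\ge-\alpha$, and either
\[
\text{(i) }\ \Re\tilde a(-\alpha+i\omega)\ge0,\qquad\text{or}\qquad
\text{(ii) }\ a_0>0\ \text{ and }\ \Re m(i\omega)>0,
\]
for all real $\omega$. As in the proof given there, the extension is
understood to be bounded, and the zero kernel, for which $k=0$, is
excluded. In case (i), assumption 2 follows from the minimum principle
for bounded harmonic functions in a half plane. In case (ii),
$m(s+i\omega)\to a_0$ as $|\omega|\to\infty$, for $\Re s>0$ by the
Riemann--Lebesgue lemma and hence locally uniformly for $\Re s>-\alpha$
by Vitali's theorem. By compactness $\Re m>0$ on some line
$\Re s=-\alpha'<0$, and the minimum principle applies again.

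\begin{proof}
A non-negative harmonic function with a zero vanishes identically, so
$m>0$ on $(-\alpha,\infty)$. Put $A_\infty=m(0)$. The Laplace transform
of $A-A_\infty$ is $(m(s)-m(0))/s=O(1/(1+|s|))$, so
$A-A_\infty\in L^2(0,\infty)$ by the Paley--Wiener theorem. Being
Lipschitz on $[1,\infty)$, this function tends to zero. Thus
\eqref{modes} holds with $\beta=0$.

Since $m(-\alpha/2)>0$, Lemma \ref{decay} with $g=\lambda m$ gives an
$\epsilon>0$ such that
\[
|z(\lambda,t)|\le2e^{-\epsilon\min(\lambda,1)t}\qquad(\lambda,t\ge0).
\]
Let $t\in[c,d]$ and $K=k(T)\ge1$. For $|\xi|\le K$ it follows that
\[
|\hat u_{T,k}(\xi,t)|\le2\|u_0\|_{L^1}\,e^{-\epsilon c|\xi|^2T/K^2},
\]
and $T/K^2\to1/A_\infty$. By \eqref{modes} and dominated convergence,
the part of $u_{T,k}$ with frequencies $|\xi|\le K$ tends to $U_0w_1$ in
$H^\sigma$, uniformly in $t$. The other part satisfies
\[
\int_{|\xi|>K}(1+|\xi|^2)^\sigma|\hat u_{T,k}(\xi,t)|^2\,d\xi
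\le4e^{-2\epsilon cT}K^{n+2\sigma}\|u_0\|_{H^\sigma}^2\to0 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor}
In the situation of Theorem \ref{gauss},
\[
\|u(\cdot,T)-U_0w_1(\cdot,A_\infty T)\|_{H^\sigma}=o(T^{-n/4})
\qquad(T\to\infty).
\]
\end{corollary}

\begin{proof}
Take $t=1$ and $K=k(T)=\sqrt{A_\infty T}$, and use
$\|f\|_{H^\sigma}\le K^{-n/2}\|K^nf(K\cdot)\|_{H^\sigma}$ for $K\ge1$.
\end{proof}

\section{Viscoelastic Liquids}
The velocity of an isotropic viscoelastic medium in $\R^3$ with shear
kernel $(a_0,a)$ and longitudinal kernel $(b_0,b)$ satisfies
\[
v_t=a_0\Delta v+a*\Delta v+(b_0-a_0)\nabla\nabla\cdot v
+(b-a)*\nabla\nabla\cdot v,\qquad v(\cdot,0)=v_0 .
\]
Let both kernels satisfy assumption 2 of Theorem \ref{gauss}, with
limits $A_\infty$ and $B_\infty$. Let $v_0\in L^1\cap H^\sigma$ with
$\sigma\ge0$, and put $V_0=\int v_0$. The Fourier multiplier $P$ with
symbol $\xi\xi^T/|\xi|^2$ is an orthogonal projection in $H^\sigma$, and
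$v=Pv^b+(I-P)v^a$, where $v^a$ and $v^b$ solve \eqref{ide} componentwise
with the respective kernels and data $v_0$. Corollary \ref{cor} gives
\[
\|v(\cdot,t)-P[V_0w_1(\cdot,B_\infty t)]
-(I-P)[V_0w_1(\cdot,A_\infty t)]\|_{H^\sigma}=o(t^{-3/4}),
\]
which is Theorem 6.2 of \cite{engler}.

\appendix
\section{Scalar Equations}
Call a holomorphic function $g$ on $\Re s>0$ \emph{admissible} if it is
real for real $s$, if $\Re g\ge0$, and if for some $\theta\in[0,1)$ one
has $g(s)=O(|s|^\theta)$ on each half plane $\Re s\ge h>0$.

\begin{lemma}\label{cosine}
If $g$ is admissible, then $F(s)=1/(s+g(s))$ is the Laplace transform of
a continuous real function $z$, and for all $h>0$ and $t\ge0$
\begin{equation}\label{cos}
e^{-ht}z(t)=\int_\R\cos(\omega t)\,p_h(\omega)\,d\omega,\qquad
p_h(\omega)=\frac1\pi\Re F(h+i\omega).
\end{equation}
Each $p_h$ is a probability density, and $|z|\le1$.
\end{lemma}

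\begin{proof}
Since $\Re(s+g(s))\ge\Re s$, the function $F$ is holomorphic with
$\Re F>0$, and $G(s)=F(s)-1/s=O(|s|^{\theta-2})$ on $\Re s\ge h$. So
\[
f(t)=\frac1{2\pi}\int_\R e^{(h+i\omega)t}G(h+i\omega)\,d\omega
\]
is real, continuous and $O(e^{ht})$. It is independent of $h>0$ by
Cauchy's theorem, and letting $h\to\infty$ shows that it vanishes for
$t\le0$. By Fourier inversion $\tilde f=G$. Thus $z=1+f$ satisfies
$\tilde z=F$ and $z(0)=1$.

The even function $e^{-h|t|}z(|t|)$ has the integrable Fourier transform
$2\Re F(h+i\omega)$, and inversion gives \eqref{cos}. Setting $t=0$
shows that $\int p_h=1$. Hence $|z(t)|\le e^{ht}$ for every $h>0$.
\end{proof}

\begin{lemma}\label{decay}
Suppose in addition that $g$ extends to $\Re s>-\alpha$, where
$\alpha>0$, and that $g(\cdot-\alpha)$ is admissible. Then
\[
|z(t)|\le2e^{-\alpha qt/9},\qquad
q=\frac{g(-\alpha/2)}{\alpha/2+g(-\alpha/2)}\in[0,1).
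\]
\end{lemma}

\begin{proof}
Let $y$ be the function that Lemma \ref{cosine} associates with
$g(\cdot-\alpha)$. The Laplace transform of $e^{-\alpha t}y(t)$ is
$Y(s)=1/(s+\alpha+g(s))$, and $F=Y+\alpha YF$. That is,
\begin{equation}\label{renewal}
z(t)=e^{-\alpha t}y(t)
+\alpha\int_0^te^{-\alpha\tau}y(\tau)\,z(t-\tau)\,d\tau .
\end{equation}

The point is that $|y|\le1$, with room to spare on average. Insert
$4|\cos x|\le3+\cos2x$, which is $(1-|\cos x|)^2\ge0$, in formula
\eqref{cos} for $y$ and let $h\to0$. This gives $4|y(t)|\le3+y(2t)$, and
therefore
\begin{equation}\label{gap}
\alpha\int_0^\infty e^{-\alpha\tau}(1-|y(\tau)|)\,d\tau
\ge\frac14\Big(1-\frac\alpha2\,\tilde y\big(\frac\alpha2\big)\Big)
=\frac q4\,.
\end{equation}

Define $\gamma\le\alpha$ by $\alpha/\gamma=1+q/8$, and let
$J(t)=\alpha\int_0^te^{-\gamma\tau}|y(\tau)|\,d\tau$. Then
$J(t)\le\alpha/\gamma-e^{-\gamma t}$ because $|y|\le1$, and
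$J(t)\le\alpha/\gamma-q/4$ by \eqref{gap}. The average of these two
bounds is
\[
J(t)\le1-\tfrac12e^{-\gamma t}.
\]
Let $M$ be the maximum of $e^{(\alpha-\gamma)t}|z(t)|$ on an arbitrary
interval $[0,d]$. At a point $t$ where it is attained, \eqref{renewal}
gives
\[
M\le e^{-\gamma t}+MJ(t)\le M+e^{-\gamma t}(1-M/2).
\]
Hence $M\le2$. Finally, $\alpha-\gamma=\alpha q/(8+q)\ge\alpha q/9$.
\end{proof}

\end{document}
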